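\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\pr}{pr}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Sscr}{\mathscr{S}}
\newcommand{\Jscr}{\mathscr{J}}
\newcommand{\Mscr}{\mathscr{M}}
\newcommand{\Pscr}{\mathscr{P}}
\newcommand{\Mfr}{\mathfrak{M}}
\newcommand{\Xfr}{\mathfrak{X}}
\newcommand{\Igfr}{\mathfrak{Ig}}
\newcommand{\Ig}{\mathrm{Ig}}
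\newcommand{\perf}{\mathrm{perf}}
\newcommand{\bbf}{\mathbf{b}}

\title[The product structure via uniformisation]{The product structure of Newton strata of Hodge type via Rapoport--Zink uniformisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hamacher's almost product structure for Newton strata in Shimura varieties of Hodge type with hyperspecial level at $p>2$. We treat finite level, infinite level, and the formal version of Caraiani--Scholze type. The product map is glued from the Rapoport--Zink uniformisation maps of the closed points of the Igusa variety by a lemma of commutative algebra. The product structure of deformation spaces, on which the earlier proofs rest, is not used.
\end{abstract}

\maketitle

\section{Introduction}

Up to a correspondence, a Newton stratum in the reduction of a Shimura variety is the product of a central leaf and a Rapoport--Zink space. Oort \cite{Oort} found this structure in the Siegel moduli space. Mantovan \cite{Man}, following Harris and Taylor, developed it for Shimura varieties of PEL type, and Caraiani and Scholze \cite{CS} turned it into an isomorphism of formal schemes. Hamacher \cite{Ham} extended these results to Shimura varieties of Hodge type. There no moduli interpretation is available, and the problem is to lift the product map from the Siegel moduli space. In this article we give a simpler solution to that problem.

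We use the following notation. Let $p>2$, $k=\overline{\mathbb F}_p$, $W=W(k)$ and $W_n=W/p^n$. Let $\Sscr$ be the base change to $W$ of Kisin's integral model of a Shimura variety of Hodge type, with level hyperspecial at $p$ and sufficiently small away from $p$. It has a finite morphism $\nu\colon\Sscr\to\Sscr'$ to a Siegel moduli space, and the resulting abelian scheme $\Acal$ carries a family $t$ of crystalline Tate tensors. Fix a non-empty Newton stratum $\Sscr^\bbf$ and a completely slope divisible Barsotti--Tate group with tensors $(X_0,t_0)$ in the isogeny class $\bbf$. Let $C$ be its central leaf, $J_b$ its group of self-quasi-isogenies, $\Gamma$ its automorphism group and $\Gamma_m$ the image of $\Gamma$ in $\Aut(X_0[p^m])$. Let $\Mfr$ be its Rapoport--Zink space and $\Mscr=\Mfr_{\rm red}$. We write $\Mscr^{m_1,m_2}\subset\Mscr$ for the reduced subscheme of quasi-isogenies $\rho$ such that $p^{m_1}\rho$ and $p^{m_2}\rho^{-1}$ are isogenies. A prime always marks the corresponding object for $\Sscr'$.

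\subsection{The product structure in the special fibre}

For a $k$-scheme $Y$ let $Y^{(p^{-N})}\to Y$ be the $N$-fold relative Frobenius and $Y^\perf=\varprojlim_N Y^{(p^{-N})}$ the perfection.

\begin{mainthm}[{cf.\ \cite[\S4]{Ham}}]\label{thmA}\leavevmode
\begin{enumerate}
\item On perfect $k$-schemes, the functor of points $z$ of $\Sscr$ together with an isomorphism $(X_0,t_0)\cong(\Acal_z[p^\infty],t_z)$ is represented by $\Ig=\varprojlim_m\Jscr_m^\perf$, where $\Jscr_m\to C$ is a finite \'etale $\Gamma_m$-torsor. In particular $\Ig\to C^\perf$ is a pro-finite-\'etale $\Gamma$-torsor.
\item For $m\ge m_1+m_2$ and $N$ large in terms of $m$, Mantovan's morphism for $\Sscr'$ lifts to a finite morphism
\[
\pi_{N,m}\colon\Jscr_m^{(p^{-N})}\times\Mscr^{m_1,m_2}\to\Sscr^\bbf .
\]
These morphisms are compatible as $N,m,m_1,m_2$ vary, and they are surjective for large $m_1,m_2$.
\item Let $\pi_\infty\colon\Ig\times\Mscr\to\Sscr^\bbf$ be their limit. Then $\pi_\infty^\perf$ is weakly \'etale and a $J_b$-torsor for the pro-\'etale topology.
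\end{enumerate}
\end{mainthm}

Thus $\Ig\times\Mscr^\perf$ is a common pro-\'etale cover of $(C\times\Mscr)^\perf$ and $\Sscr^{\bbf,\perf}$.

\subsection{The product structure over the Witt vectors}

Let $\Igfr=W(\Ig)$ be the flat lift of $\Ig$ to $\Spf W$. For a $W$-algebra $R$ in which $p$ is nilpotent, let $\Xfr(R)$ be the set of pairs $(z,\rho)$, where $z\in\Sscr(R)$ and $\rho\colon X_{0,R/p}\to\Acal_z[p^\infty]_{R/p}$ is a quasi-isogeny respecting the tensors. We call $R$ a \emph{test ring} if there is a homomorphism of $k$-algebras $R/p\to P/I$ with nilpotent kernel, where $P$ is perfect and $I$ is finitely generated.

\begin{mainthm}[{cf.\ \cite[\S5.3]{Ham}}]\label{thmB}\leavevmode
\begin{enumerate}
\item The product map of Caraiani and Scholze for $\Sscr'$ has a unique lift $\tilde\pi\colon\Igfr\times\Mfr\to\Sscr$ which extends $\pi_\infty$.
\item It induces a monomorphism $\Igfr\times\Mfr\to\Xfr$, which is bijective on points with values in any test ring.
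\end{enumerate}
\end{mainthm}

In \cite{Ham} the functor $\Xfr$ is evaluated on ``essentially smooth'' algebras. Theorem~\ref{thmB} covers these (Remark~\ref{rem test}), and also all noetherian rings.

\subsection{The method}

Like \cite{Ham}, we start from Kisin's results on $\Sscr$, the product structure for $\Sscr'$, and Rapoport--Zink uniformisation, which we use in its formal version \cite{HP,KimUnif}. The last of these gives a morphism $\Theta_x\colon\Mfr\to\Sscr$ for each single point $x\in\Ig(k)$. One has to show that the $\Theta_x$ vary algebraically with $x$.

Hamacher does so by means of the almost product structure of deformation spaces, which is the subject of the separate article \cite{HamDef}. He globalises it by comparing irreducible components along the normalisation map and, over $W$, by a theory of restricted completions of non-noetherian rings. The later proof of Hamacher and Kim \cite{HK} also allows parahoric level. It takes its local input from Kim's study \cite{KimLeaves} of the formal group of tensor-preserving quasi-isogenies and its action on deformation spaces. A part of the finite level construction was found independently by Zhang \cite{Zhang}. The Igusa stacks of \cite{DHKZ} lead to product formulas for v-sheaves, a setting which does not record nilpotents.

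Our observation is that no local product structure is needed. A point $x\in\Ig(k)$ lifts canonically to $\tilde x\in\Igfr(W)$, and the slices $\{\tilde x\}\times\Mfr$ are schematically dense in $\Igfr\times\Mfr$. The schematic closure of the graphs of the $\Theta_x$ is finite, unramified and injective over $\Igfr\times\Mfr$. So it is a closed subscheme, and by density it is everything. This is Lemma~\ref{lem glue}, and it constructs both $\pi_{N,m}$ and $\tilde\pi$. Weak \'etaleness is then read off from the action of $J_b$, and surjectivity at finite level from the fact that $\Sscr^\bbf$ is noetherian. We need neither the smoothness nor the dimension of $C$, and no uniform bound for isogenies.

Several ingredients are borrowed. The formula $(x,y)\mapsto\Theta_x(y)$ and the definition of $\Jscr_m$ are Hamacher's. Cutting out the locus where tensors match inside a pullback of $\nu$ is the method of Howard and Pappas \cite{HP}. Arguments with perfect schemes close to our Proposition~\ref{prop perfect} occur in \cite[\S4.4]{Ham}, \cite{HK} and \cite[\S7.2]{XZ}. Lemma~\ref{lem GM} is a form of the well-known Grothendieck--Messing description of $\Sscr$.

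Sections~\ref{sect background} and~\ref{sect siegel} and Theorem~\ref{thm RZ} state the results that we quote. Theorem~\ref{thmA} is proved in section~\ref{sect hodge} and Theorem~\ref{thmB} in section~\ref{sect CS}.

\section{Good reduction of Shimura varieties of Hodge type}\label{sect background}

\subsection{Crystalline Tate tensors}

Let $G$ be the reductive group over $\mathbb Z_p$ given by the level at $p$, and let $\Lambda$ be the dual of the self-dual symplectic lattice that defines $\Sscr'$. Fix a finite family $s$ of tensors in $\Lambda^\otimes$ whose stabiliser in $\mathrm{GL}(\Lambda)$ is $G$. The Shimura cocharacter defines a Hodge filtration $\Fil_\mu\subset\Lambda_W$. Its stabiliser is a parabolic subgroup $P_\mu\subset G_W$, and we let $d$ be the relative dimension of $G_W/P_\mu$.

Let $R$ be a $W$-algebra in which $p$ is nilpotent and $X$ a Barsotti--Tate group over $R$. Its contravariant Dieudonn\'e crystal $\DD(X)$ depends only on $X_{R/p}$. A \emph{crystalline Tate tensor} is a global section of $\DD(X)^\otimes$ which is Frobenius invariant after inverting $p$. A family $t$ of such tensors is \emph{of type $\mu$} if $(\DD(X),t)$ is \'etale locally isomorphic to $(\Lambda\otimes\Ocal,s)$ on every divided power thickening, and if on $\Spec R$ itself these isomorphisms can be chosen to carry the Hodge filtration to $\Fil_\mu$.

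Our Barsotti--Tate groups are principally polarised, and quasi-isogenies are required to preserve polarisations up to a scalar. We omit polarisations from the notation. A quasi-isogeny $\rho\colon(X_1,t_1)\to(X_2,t_2)$ over $R/p$ \emph{respects tensors} if $\rho^*t_2=t_1$ after inverting $p$. We use two standard properties of this condition.
\begin{itemize}
\item[(T1)] If $R$ is perfect, it asks that finitely many elements of $W(R)[1/p]$ vanish. So it can be checked on geometric points, and the points where it holds form a closed subset.
\item[(T2)] It can be checked modulo a nilpotent ideal. Indeed, a power of the Frobenius of $R/p$ factors through the quotient, and $\rho^*t_2-t_1$ is Frobenius invariant.
\end{itemize}

\subsection{Integral models}

\begin{theorem}[{\cite[\S2.3]{Kis10}, \cite[Prop.~1.3.9, Cor.~1.3.11]{Kis17}; see also \cite[\S3.1]{HP}}]\label{thm kisin}\leavevmode
\begin{enumerate}
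\item The scheme $\Sscr$ is smooth over $W$ of relative dimension $d$, and $\nu$ is finite and unramified.
\item Over the $p$-adic completion of $\Sscr$, the group $\Acal[p^\infty]$ carries a family $t$ of crystalline Tate tensors of type $\mu$.
\item If $z_1,z_2\in\Sscr(k)$ satisfy $\nu(z_1)=\nu(z_2)$ and $t_{z_1}=t_{z_2}$, then $z_1=z_2$.
\end{enumerate}
\end{theorem}

By (1), two lifts to $\Sscr$ of a morphism $T\to\Sscr'$ agree on an open and closed subscheme of $T$.

\subsection{Newton strata and central leaves}

Let $(X_0,t_0)$ be a Barsotti--Tate group over $k$ with tensors of type $\mu$, and let $\bbf$ be the $\sigma$-conjugacy class of its Frobenius. The Newton stratum $\Sscr^\bbf\subset\Sscr_k$ consists of the images of those geometric points $z$ for which there is a quasi-isogeny $X_0\to\Acal_z[p^\infty]$ respecting tensors. It is locally closed by \cite[Thm.~3.6]{RR} (see also \cite{HK}). We give it the reduced structure and assume that it is non-empty. The central leaf $C\subset\Sscr^\bbf$ is the subset defined in the same way with isomorphisms. As in \cite{Ham} we take $X_0$ completely slope divisible, which can be arranged within the isogeny class \cite[\S2.4]{KimLeaves}.

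\section{The product structure in the Siegel case}\label{sect siegel}

The results of this section are due to Oort, Mantovan, and Caraiani and Scholze.

\subsection{Infinite level}

The functor of points $A$ of $\Sscr'_k$ with an isomorphism $j\colon X_0\to A[p^\infty]$ is a perfect scheme $\Ig'$ \cite[\S4.3]{CS}. Its flat lift $\Igfr'=W(\Ig')$ satisfies $\Igfr'(R)=\Ig'(R/p)$. Let $\Mfr'$ be the Rapoport--Zink space of pairs $y=(X_y,\rho_y)$, with $X_y$ a Barsotti--Tate group over $R$ and $\rho_y\colon X_0\to X_y$ a quasi-isogeny over $R/p$. It is locally formally of finite type over $W$, and the subschemes $\Mscr'^{\,m_1,m_2}$ are projective over $k$ \cite{RZ}. Define $\Xfr'$ like $\Xfr$, using $\Sscr'$ and no tensors.

Let $x=(A,j)\in\Igfr'(R)$ and $y\in\Mfr'(R)$. Over $R/p$ there is a unique $p$-power quasi-isogeny $A\to A_1$ which induces $\rho_yj^{-1}$ on Barsotti--Tate groups. By the Serre--Tate theorem, $X_y$ determines a lift of $A_1$ to $R$. With the induced polarisation and level structure it is a point $\tilde\pi'(x,y)\in\Sscr'(R)$, whose Barsotti--Tate group is $X_y$.

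\begin{proposition}[{\cite[Lemma~4.3.12, Prop.~4.2.11]{CS}}]\label{prop CS}\leavevmode
\begin{enumerate}
\item The map $(x,y)\mapsto(\tilde\pi'(x,y),\rho_y)$ is an isomorphism $\Igfr'\times\Mfr'\to\Xfr'$.
\item For a perfect $k$-scheme $T$, the self-quasi-isogenies of $X_{0,T}$ are the continuous maps $T\to J'_b$, where $J_b'$ has its $p$-adic topology.
\end{enumerate}
\end{proposition}

The \emph{coordinates} of a point $(z,\rho)\in\Xfr(R)$ are the pair $(x,y)$ which corresponds to $(\nu(z),\rho)$ under (1). Thus $y=(\Acal_z[p^\infty],\rho)$. The group $J_b$ acts on $\Xfr$ by $g(z,\rho)=(z,\rho g^{-1})$. In coordinates, $\gamma\in\Gamma$ acts diagonally, by $j\mapsto j\gamma^{-1}$ and $\rho_y\mapsto\rho_y\gamma^{-1}$.

A point $x\in\Ig'(k)$ has a unique lift $\tilde x\in\Igfr'(W)$. By construction,
\[
\Theta'_x:=\tilde\pi'(\tilde x,\cdot\,)\colon\Mfr'\to\Sscr'
\]
is the uniformisation morphism of \cite[Ch.~6]{RZ} based at $x$.

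\subsection{Finite level}

\begin{proposition}[{\cite[Thm.~2.2]{Oort}, \cite[Props.~4, 9--11]{Man}, \cite[Prop.~4.3.8]{CS}}]\label{prop Man}\leavevmode
\begin{enumerate}
\item The leaf $C'$ is closed in $\Sscr'^{\,\bbf'}$. The Igusa varieties $\Jscr'_m\to C'$ are finite \'etale $\Gamma'_m$-torsors, and $\Ig'=\varprojlim(\Jscr'_m)^\perf$, equivariantly for $\Gamma'$.
\item For $m\ge m_1+m_2$ and $N$ large in terms of $m$, the restriction of $\tilde\pi'$ to $\Ig'\times\Mscr'^{\,m_1,m_2}$ factors through Mantovan's morphism
\[
\pi'_{N,m}\colon(\Jscr'_m)^{(p^{-N})}\times\Mscr'^{\,m_1,m_2}\to\Sscr'^{\,\bbf'},
\]
and this morphism is finite.
\end{enumerate}
\end{proposition}

\section{The almost product structure in the Hodge type case}\label{sect hodge}

\subsection{Rapoport--Zink spaces}

We quote the uniformisation theorem in the following form.

\begin{theorem}[{\cite[Thm.~3.2.1 and \S3.2]{HP}; see also \cite{KimRZ,KimUnif}}]\label{thm RZ}
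There is a closed formal subscheme $\Mfr\subset\Mfr'$, formally smooth over $W$ of relative dimension $d$, with the following properties.
\begin{enumerate}
\item The universal Barsotti--Tate group over $\Mfr$ carries tensors $t_\Mfr$ of type $\mu$, and the universal quasi-isogeny respects tensors. A point $y\in\Mfr'(k)$ lies in $\Mfr(k)$ if and only if $\rho_y$ carries $t_0$ to a family of type $\mu$ on $X_y$.
\item If $x\in\Ig'(k)$ is the first coordinate of a point $(z,\rho)\in\Xfr(k)$, then $\Theta'_x|_\Mfr$ lifts to a morphism $\Theta_x\colon\Mfr\to\Sscr$ with $\Theta_x^*t=t_\Mfr$.
\end{enumerate}
\end{theorem}

The references state (2) for the Rapoport--Zink space of $(\Acal_z[p^\infty],t_z)$, which composition with $\rho$ identifies with $\Mfr$. The lift is unique by Theorem~\ref{thm kisin}.

\subsection{Gluing lifts along slices}

Call a $W_n$-scheme \emph{small} if its special fibre admits, Zariski locally, an integral morphism to a $k$-scheme of finite type. Products and perfections of small schemes are small, and so are schemes finite over them. The scheme $\Ig'$ is small by Proposition~\ref{prop Man}. By the Nullstellensatz, every non-empty locally closed subset of a small scheme contains a $k$-point. Hence closed subsets of a small scheme $T$ are determined by their $k$-points. Likewise, two lifts to $\Sscr$ of a morphism $T\to\Sscr'$ coincide if they agree on $k$-points.

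\begin{lemma}\label{lem immersion}
Let $T$ be small and let $Z\to T$ be finite, unramified and injective on $k$-points. Then $Z\to T$ is a closed immersion.
\end{lemma}
\begin{proof}
The diagonal $Z\to Z\times_TZ$ is an open immersion whose complement has no $k$-point, so it is an isomorphism. A finite monomorphism is a closed immersion.
\end{proof}

In the next two lemmas, $Y$ is a small flat $W_n$-scheme with reduced special fibre, and for each $x\in Y(k)$ we are given a lift $\tilde x\in Y(W_n)$.

\begin{lemma}\label{lem dense}
Suppose $Y=\Spec A$. For every $W_n$-module $L$, the map
\[
(\tilde x\otimes1)_x\colon A\otimes_{W_n}L\to\prod_{x\in Y(k)}L
\]
is injective.
\end{lemma}
\begin{proof}
Both sides are exact in $L$. Filtering $L$ by the submodules $p^iL$, we may assume that $L$ is a $k$-vector space. After choosing a basis, we may assume $L=k$. The claim then holds because $A/p$ is reduced and its $k$-points are dense.
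\end{proof}

\begin{lemma}\label{lem glue}
Let $U$ be a $W_n$-scheme of finite type and $f\colon Y\times U\to\Sscr'$ a morphism. For each $x\in Y(k)$ let $\theta_x\colon U\to\Sscr$ be a lift of $f(\tilde x,\cdot\,)$. Assume that the triples $(x,y,\theta_x(y))$, for $x\in Y(k)$ and $y\in U(k)$, are exactly the $k$-points of a closed subset
\[
Z\subset(Y\times U)\times_{\Sscr'}\Sscr.
\]
Then $f$ has a unique lift $Y\times U\to\Sscr$ which restricts to $\theta_x$ on each slice $\{\tilde x\}\times U$.
\end{lemma}
\begin{proof}
The lift is prescribed on $k$-points, hence unique. So we may assume $Y=\Spec A$ and $U=\Spec B$. Then $(Y\times U)\times_{\Sscr'}\Sscr=\Spec E$ for a finite unramified $A\otimes B$-algebra $E$. The $\theta_x$ define homomorphisms
\[
A\otimes B\longrightarrow E\longrightarrow\prod_{x\in Y(k)}B .
\]
Let $\bar E$ be the image of the second one. If $h\in E$ vanishes on the set $Z$, then each of its images in $B$ vanishes at all $k$-points and is nilpotent. The nilradical of $B$ is a nilpotent ideal, so $h$ is nilpotent in $\bar E$. Thus $\Spec\bar E\subset Z$ as sets, and $\Spec\bar E\to Y\times U$ is injective on $k$-points.

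Now $A\otimes B\to\bar E$ is surjective by Lemma~\ref{lem immersion} and injective by Lemma~\ref{lem dense}. Hence $\Spec\bar E$ is the graph of the required lift.
\end{proof}

\subsection{Igusa varieties}

\begin{proposition}\label{prop perfect}
On perfect $k$-schemes, the subfunctor of $\Xfr$ where $\rho$ is an isomorphism is represented by a perfect closed subscheme $\Ig\subset\Ig'$, and the coordinates identify $\Xfr$ with
\[
\Pscr:=\Ig\times\Mscr^\perf.
\]
The morphism $\pi\colon\Pscr\to\Sscr$, $(z,\rho)\mapsto z$, has image $\Sscr^\bbf$. On $k$-points, $\pi(x,y)=\Theta_x(y)$.
\end{proposition}
\begin{proof}
The scheme $\Pscr'=\Ig'\times(\Mscr')^\perf$ represents $\Xfr'$ on perfect schemes. By (T1), the geometric points of $\Pscr'\times_{\Sscr'}\Sscr$ at which $\rho$ respects tensors form a closed subset $Z$, which we give the reduced structure. For perfect $T$ we have $Z(T)=\Xfr(T)$. The map $Z\to\Pscr'$ is injective on $k$-points by Theorem~\ref{thm kisin}(3), so it is a closed immersion by Lemma~\ref{lem immersion}. Being reduced and closed in a perfect scheme, $Z$ is perfect. Its fibre $\Ig\subset\Ig'$ over $y_0=(X_0,\mathrm{id})$ is the locus where $\rho$ is an isomorphism.

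Let $(x,y)\in Z(k)$. Theorem~\ref{thm RZ}(1) gives $y\in\Mscr(k)$. By Theorem~\ref{thm RZ}(2), for every $y_1\in\Mscr(k)$ the pair $(\Theta_x(y_1),\rho_{y_1})$ is a point of $\Xfr(k)$ with coordinates $(x,y_1)$. As $y_0\in\Mscr(k)$, this shows that $Z(k)=\Ig(k)\times\Mscr(k)$, and it proves the formula for $\pi$. Hence $Z=\Pscr$. The image of $\pi$ is $\Sscr^\bbf$ by the definition of the Newton stratum.
\end{proof}

The morphism $\Ig\to C'$ is integral by Proposition~\ref{prop Man}(1). Hence so is $\Ig\to\nu^{-1}(C')$, whose image is $C$. It follows that $C$ is closed in $\nu^{-1}(C')$ and in $\Sscr^\bbf$. With its reduced structure it is finite over $C'$. We define $\Jscr_m$ as the image of the integral morphism $\Ig\to\Jscr'_m\times_{C'}C$, again with the reduced structure.

\begin{proof}[Proof of Theorem~\ref{thmA}(1)]
Each fibre of $\Ig(k)\to C(k)$ is a single $\Gamma$-orbit. So each fibre of $\Jscr_m(k)\to C(k)$ is a single $\Gamma_m$-orbit. Consider the finite \'etale $C$-scheme $(\Jscr'_m\times_{C'}C)/\Gamma_m$. The reduced image of $\Jscr_m$ in it is closed and maps bijectively to $C$ on $k$-points. By Lemma~\ref{lem immersion} it maps isomorphically onto the reduced scheme $C$. Its preimage in $\Jscr'_m\times_{C'}C$ is therefore a finite \'etale $\Gamma_m$-torsor over $C$. This torsor is reduced and has the same $k$-points as $\Jscr_m$, so it equals $\Jscr_m$.

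Finally, $\Ig\subset\varprojlim\Jscr_m^\perf$ are reduced closed subschemes of $(\Ig'\times_{C'}C)^\perf$. They have the same $k$-points, because $\Gamma$ is closed in $\Gamma'$ and hence equals $\varprojlim\Gamma_m$.
\end{proof}

\subsection{The correspondences of finite level}

\begin{proof}[Proof of Theorem~\ref{thmA}(2)]
Take $N,m,m_1,m_2$ as in Proposition~\ref{prop Man}(2). Put $Y=\Jscr_m^{(p^{-N})}$ and $U=\Mscr^{m_1,m_2}$, and let $f\colon Y\times U\to\Sscr'^{\,\bbf'}$ be the finite morphism induced by $\pi'_{N,m}$. The map $\Ig\to Y$, written $x\mapsto\bar x$, is integral and surjective.

We first check that $\Theta_x|_U$ depends only on $\bar x$. Two $k$-points of $\Ig$ with the same image differ by some $\gamma\in\Gamma$ with $\gamma^{\pm1}\in1+p^m\End(X_0)$. For $y\in U(k)$, both $\rho_y\gamma^{\pm1}\rho_y^{-1}$ are endomorphisms of $X_y$, as $m\ge m_1+m_2$. So $\gamma y=y$, and
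\[
\pi(\gamma x,y)=\pi(\gamma x,\gamma y)=\pi(x,y).
\]

The graph of $\pi$ over $\Ig\times U^\perf$ has closed image in $(Y\times U)\times_{\Sscr'}\Sscr$, since $\Ig\times U^\perf\to Y\times U$ is integral. The $k$-points of this image are the triples $(\bar x,y,\Theta_x(y))$. Lemma~\ref{lem glue} with $n=1$ now gives a lift $\pi_{N,m}$ of $f$ with
\[
\pi_{N,m}(\bar x,y)=\Theta_x(y).
\]
By this formula the $\pi_{N,m}$ are compatible with all transition maps and pull back to $\pi$. In particular they have image in $\Sscr^\bbf$, and they factor through $\Sscr^\bbf$ because their sources are reduced. As $f$ is finite and $\Sscr^\bbf\to\Sscr'^{\,\bbf'}$ is separated, $\pi_{N,m}$ is finite.

The image of $\pi_{N,m}$ is thus the closed subset $\pi(\Ig\times U^\perf)$ of $\Sscr^\bbf$. These subsets increase with $m_1,m_2$, and they cover $\Sscr^\bbf$ by Proposition~\ref{prop perfect}. For large $m_1,m_2$ they contain the finitely many generic points of $\Sscr^\bbf$, and hence all points.
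\end{proof}

\subsection{The correspondence of infinite level}

Put $S=\Sscr^{\bbf,\perf}$. We have just seen that $\pi_\infty^\perf$ is the morphism $\pi\colon\Pscr\to S$. We regard $J_b$ as a locally profinite group scheme over $k$.

\begin{proof}[Proof of Theorem~\ref{thmA}(3)]
Two points $(z,\rho_1),(z,\rho_2)$ of $\Xfr$ over a perfect scheme differ by a unique self-quasi-isogeny of $X_0$, and it respects tensors. By Proposition~\ref{prop CS}(2) and (T1), the action therefore gives an isomorphism
\begin{equation}\label{eq torsor}
J_b\times\Pscr\cong\Pscr\times_S\Pscr .
\end{equation}

We show that $\pi$ is flat. It suffices to do so at a point $\xi\in\Pscr(k)$. Choose $m_1,m_2$ so large that $Q=\Ig\times(\Mscr^{m_1,m_2})^\perf$ contains an open neighbourhood of $\xi$ and surjects onto $S$. By part (2), $Q\to S$ is integral. Let $H$ be the spectrum of the henselisation of $\Ocal_{S,\pi(\xi)}$, and let $H_\xi$ be the spectrum of the local ring of $\Pscr\times_SH$ at $\xi$. The morphism $H_\xi\to H$ has the following three properties.

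\emph{It is integral.} The scheme $H_\xi$ is also the localisation of $Q\times_SH$ at $\xi$. The localisation at a maximal ideal of an integral algebra over a henselian local ring is a quotient of that algebra, as one sees from its finite subalgebras.

\emph{It is surjective.} A point of $H$ lifts to a point $\eta\in Q\times_SH$. By going up, $\eta$ specialises to a $k$-point $\xi_1$ above $\pi(\xi)$. By \eqref{eq torsor} we have $g\xi_1=\xi$ for some $g\in J_b$. Then $g\eta$ is a point of $H_\xi$ with the same image in $H$ as $\eta$.

\emph{It is a monomorphism.} The scheme $H_\xi\times_HH_\xi$ is integral over $H$ and has only one point above the closed point, so it is connected. By \eqref{eq torsor} its two projections to $\Pscr$ differ by a continuous map to the totally disconnected group $J_b$. This map is constant, and it is $1$ on the diagonal. So the two projections agree.

Thus $H_\xi\to H$ is a universal homeomorphism of perfect schemes, and hence an isomorphism \cite[Lemma~3.8]{BSWitt}. So $H_\xi$ is flat over $S$. It is also faithfully flat over $\Ocal_{\Pscr,\xi}$, and therefore $\pi$ is flat at $\xi$.

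By \eqref{eq torsor}, the diagonal of $\pi$ is a base change of the flat morphism $\{1\}\to J_b$. Hence $\pi$ is weakly \'etale. A quasi-compact open subscheme of $\Pscr$ containing $Q$ surjects onto $S$, so $\pi$ is a covering for the pro-\'etale topology \cite[Def.~4.1.1]{BSProet}. Now \eqref{eq torsor} says that it is a $J_b$-torsor.
\end{proof}

\section{The Caraiani--Scholze product structure}\label{sect CS}

\subsection{Construction of the product map}

The following proposition contains Theorem~\ref{thmB}(1).

\begin{proposition}\label{prop lift}
There is a unique lift $\tilde\pi\colon\Igfr\times\Mfr\to\Sscr$ of $\tilde\pi'$ which extends $\pi_\infty$. It satisfies $\tilde\pi^*t=\pr_2^*t_\Mfr$.
\end{proposition}
\begin{proof}
Let $U\subset\Mfr$ be a subscheme of finite type over some $W_n$. Apply Lemma~\ref{lem glue} to $Y=W_n(\Ig)$, $f=\tilde\pi'$ and $\theta_x=\Theta_x|_U$. Perfection and nilpotent thickenings do not change topological spaces, so the graph of $\pi$ provides the closed subset $Z$. By uniqueness, the resulting lifts glue to a lift $\tilde\pi$. It extends $\pi_\infty$, and is the only lift that does, because lifts are determined by their values on $k$-points.

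The equality of tensors can be checked on affine open subschemes $\Spec(A\otimes_kB)$ of $\Ig\times U_k$. Fix $m$, and let $D$ be the divided power envelope of $B$ in a polynomial ring over $W_m$. Then $W_m(A)\otimes_{W_m}D$ is a divided power thickening of $A\otimes_k B$. As $A$ is perfect, this ring maps to every affine divided power thickening killed by $p^m$ of an $A\otimes_kB$-algebra. So it suffices to evaluate on it, for all $m$. Let $X$ be the universal group over $\Spec B$. The value of $\tilde\pi^*t-\pr_2^*t_\Mfr$ lies in
\[
W_m(A)\otimes_{W_m}\DD(X)(D)^\otimes .
\]
Its image under each $\tilde x\otimes1$ is the value of $\Theta_x^*t-t_\Mfr=0$. It vanishes by Lemma~\ref{lem dense}.
\end{proof}

Hence $(x,y)\mapsto(\tilde\pi(x,y),\rho_y)$ defines a morphism
\begin{equation}\label{eq product}
\Igfr\times\Mfr\to\Xfr .
\end{equation}
It is a monomorphism, since the image of $(x,y)$ has coordinates $(x,y)$. It remains to prove that it is surjective on test rings.

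\subsection{The second coordinate}

In this subsection, rings are $W$-algebras in which $p$ is nilpotent.

\begin{lemma}\label{lem GM}
Let $R_1\to R$ be a surjection whose kernel $I$ has square zero. Let $z\in\Sscr(R)$ and $y\in\Mfr(R)$, and suppose given an identification $(\Acal_z[p^\infty],t_z)=(X_y,t_{\Mfr,y})=:(X,t)$. Then a deformation of $X$ to $R_1$ comes from a lift of $z$ if and only if it comes from a lift of $y$.
\end{lemma}
\begin{proof}
The trivial divided powers on $I$ are nilpotent, and they are compatible with those on $(p)$ as $p>2$. By Grothendieck--Messing theory \cite{Messing}, deformations of $X$ correspond to lifts of its Hodge filtration to $\DD(X)(R_1)$. The filtrations which make $(\DD(X)(R_1),t)$ \'etale locally isomorphic to $(\Lambda_{R_1},s,\Fil_\mu)$ form a closed subscheme $F$ of the Grassmannian. It is a twisted form of $G/P_\mu$, hence smooth of relative dimension $d$. We claim that the lifts of $z$ correspond exactly to the lifts of the Hodge filtration in $F(R_1)$.

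Lifts of $z$ exist by smoothness, and they give points of $F(R_1)$ by Theorem~\ref{thm kisin}(2). Let $T_z$ and $T_F$ be the pullbacks to $R$ of the tangent bundles of $\Sscr$ and $F$. We obtain a map from a $T_z\otimes I$-torsor to a $T_F\otimes I$-torsor. It is equivariant for the Kodaira--Spencer map $T_z\to T_F$, which is given by the same construction for $R[\varepsilon]\to R$. Over each residue field of $R$ the Kodaira--Spencer map is injective, by the Serre--Tate theorem and because $\nu$ is unramified. Both modules are projective of rank $d$, so it is an isomorphism. This proves the claim.

The same argument applies to $y$ by Theorem~\ref{thm RZ}; here injectivity follows from the rigidity of quasi-isogenies. Since $F$ depends only on $(X,t)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem second}
Let $(z,\rho)\in\Xfr(R)$ have coordinates $(x,y)$. If $x\in\Igfr(R)$, then $y\in\Mfr(R)$ and $z=\tilde\pi(x,y)$.
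\end{lemma}
\begin{proof}
Let $I\subset R$ be the ideal of $y^{-1}(\Mfr)$. It is finitely generated, because $y$ factors through a noetherian subscheme of $\Mfr'$. By Proposition~\ref{prop perfect} the assertion holds at all geometric points of $\Spec R$. So $I$ is nilpotent, and the two lifts $z$ and $\tilde\pi(x,y)$ of $\nu(z)$ coincide over $R/I$. By Proposition~\ref{prop lift}, we may apply Lemma~\ref{lem GM} to $R/I^2\to R/I$. It shows that $\Acal_z[p^\infty]_{R/I^2}$ comes from a lift of $y\bmod I$ to $\Mfr(R/I^2)$. Quasi-isogenies lift uniquely, so this lift is $y\bmod I^2$. Hence $I=I^2$, and $I=0$.
\end{proof}

\subsection{The first coordinate}

Since $\Ig$ and $\Ig'$ are perfect, the ideal of $\Ig$ in $\Ig'$ is stable under taking $p$-th roots. This has the following consequence.
\begin{itemize}
\item[$(*)$] Let $R\to\bar R$ be a homomorphism of $k$-algebras with nilpotent kernel. A point of $\Ig'(R)$ whose image lies in $\Ig(\bar R)$ belongs to $\Ig(R)$.
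\end{itemize}
If the nilradical of $R$ is nilpotent, we apply $(*)$ to $R/p\to(R/p)^\perf$. Proposition~\ref{prop perfect} and Lemma~\ref{lem second} then show that \eqref{eq product} is bijective on $R$-points. This case already characterises $\Igfr\times\Mfr$, which is a union of spectra of such rings. The other test rings will be reduced to the following case.

\begin{lemma}\label{lem valuation}
Let $V$ be a perfect complete valuation ring of rank one over $k$, and let $\varpi\in V$ be a non-zero non-unit. The first coordinate of any $(z,\rho)\in\Xfr(V/\varpi)$ lies in $\Ig(V/\varpi)$.
\end{lemma}
\begin{proof}
Let $(x,y)$ be the coordinates. By Proposition~\ref{prop perfect}, $y$ maps the only point of $\Spec V/\varpi$ into $\Mscr$, and hence into a smooth affine locally closed subscheme $U\subset\Mscr$. The ideal of $y^{-1}(U)$ is finitely generated and proper, so it is principal and nilpotent. By $(*)$ we may change $\varpi$ and assume $y\in U(V/\varpi)$.

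Lift $y$ to $\hat y\in U(V)$. A perfect scheme is formally \'etale over $k$, so $x$ also lifts to a point $\hat x\in\Ig'(V)$. Let $(z',\hat\rho)\in\Xfr'(V)$ correspond to $(\hat x,\hat y)$.

Starting from $z_1=z$, we construct compatible lifts $z_n\in\Sscr(V/\varpi^n)$ of $z'$. Suppose that $z_n$ is given. By (T2), $t_{z_n}$ and $t_{\Mfr,\hat y}$ agree over $V/\varpi^n$ up to $p$-power torsion. Sections of crystals over this semiperfect ring are determined by their values on $A_{\rm cris}(V/\varpi^n)$, which is $p$-torsion free \cite[Thm.~8.14]{BMS}. So the tensors agree. Lemma~\ref{lem GM} provides a lift $z_{n+1}$ of $z_n$ with Barsotti--Tate group $X_{\hat y}\bmod\varpi^{n+1}$, and it lies over $z'$ by the Serre--Tate theorem.

The $z_n$ define a point $\hat z\in\Sscr(V)$ over $z'$. The tensors $t_{\hat z}$ and $t_{\Mfr,\hat y}$ agree on every $W_m(V/\varpi^n)$, and hence on the limit $W(V)$. Thus $(\hat z,\hat\rho)\in\Xfr(V)$. As $V$ is perfect, Proposition~\ref{prop perfect} gives $\hat x\in\Ig(V)$.
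\end{proof}

The reduction uses a bound of Brian\c con--Skoda type, obtained by the usual Frobenius argument of Hochster and Huneke.

\begin{lemma}\label{lem BS}
Let $P$ be a perfect $k$-algebra, $I$ an ideal generated by $r\ge1$ elements and $h\in P$. Suppose that $h\in IV$ for every homomorphism from $P$ to a perfect complete valuation ring $V$ of rank at most one. Then $h^{2r}\in I$.
\end{lemma}
\begin{proof}
We may assume $I\ne P$. Give $P$ the seminorm $\|a\|=\inf\{2^{-n}\mid a\in I^n\}$. A multiplicative seminorm $|\cdot|\le\|\cdot\|$ maps $P$ to the valuation ring $V$ of its completed residue field, which is perfect. As $h\in IV$, we get $|h|\le1/2$. The spectral radius is the maximum over all such seminorms \cite[Thm.~1.3.1]{Berkovich}, so $\lim\|h^n\|^{1/n}\le1/2$. Hence $h^{2n}\in I^n$ for large $n$. For a large power $q$ of $p$ we obtain $h^{2rq}\in I^{rq}$, and $I^{rq}$ is contained in the ideal generated by the $q$-th powers of the $r$ generators of $I$. Now take $q$-th roots.
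\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(2)]
Let $R$ be a test ring and let $x\in\Ig'(R/p)$ be the first coordinate of a point of $\Xfr(R)$. By Lemma~\ref{lem second} we have to show that $x\in\Ig(R/p)$. By $(*)$ we may assume $R=P/I$, with $P$ perfect and $I$ generated by $r\ge1$ elements. After localising $P$, we may assume that $x$ factors through an affine open subscheme of $\Ig'$.

Let $a$ be a function on this subscheme which vanishes on $\Ig$. Choose a power $q\ge2r$ of $p$ and a lift $h\in P$ of $x^*(a^{1/q})$. For $P\to V$ as in Lemma~\ref{lem BS}, the ring $V/IV$ is zero, perfect, or of the form $V/\varpi$ considered in Lemma~\ref{lem valuation}. By that lemma and Proposition~\ref{prop perfect}, $x$ maps $\Spec V/IV$ into $\Ig$, so $h\in IV$. Lemma~\ref{lem BS} gives $h^q\in I$, that is, $x^*a=0$.
\end{proof}

\begin{remark}\label{rem test}
Let $A$ be an essentially smooth $W_m$-algebra in the sense of \cite[\S5.3]{Ham}. By definition, the restricted completion of $A/p$ at a maximal ideal has the form
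\[
k[[x_1,\dots,x_i,x_{i+1}^{1/p^\infty},\dots,x_r^{1/p^\infty}]].
\]
This ring has flat Frobenius. It is also faithfully flat over the local ring of $A/p$, since the map to it is a filtered colimit of completion maps of noetherian rings. Hence the Frobenius of $A/p$ is flat, and $A/p\to P:=(A/p)^\perf$ is faithfully flat. For every finitely generated ideal $I\subset A$ the map $A/(p,I)\to P/IP$ is therefore injective, and $A/I$ is a test ring. So \eqref{eq product} is bijective on $\Spec A$, and also on $\Spf A$ for any finitely generated ideal of definition. This is the isomorphism of \emph{loc.\ cit.}
\end{remark}

\begin{remark}
By Proposition~\ref{prop lift}, the Barsotti--Tate group with tensors that $\Igfr\times\Mfr$ inherits from $\Sscr$ is the pullback of the one over $\Mfr$. The version for adic generic fibres with infinite level at $p$, stated at the end of \cite{Ham}, therefore follows by base change to the Rapoport--Zink space of infinite level.
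\end{remark}

\end{document}
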